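# Speed limit of the qudit Walsh-Hadamard gate and a single pulse that attains it

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed-form pulse that implements the Walsh-Hadamard gate, or quantum Fourier transform, on a $d$-level system for every $d$, up to phases absorbed into later pulses. Its generator is the logarithm of Zauner's order-three matrix. For $d=3$ it is the pulse that Yurtalan *et al.* found numerically, and we prove that this pulse is time optimal among all time-dependent controls. At fixed total drive power, the general pulse exceeds the minimum duration by a fraction $1/d+O(d^{-3/2})$. The minimum product of duration and spectral width is exactly $4\pi/3$ for all $d\ge945$. The minimum product of duration and mean energy is exactly $2\pi(d-1)/3d$ for $d=3$ and all sufficiently large $d$. Earlier lower bounds on these products tend to $\pi$ and $\pi/2$. All results are analytical.

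---

Driving several transitions at once can replace a long sequence of two-level rotations by one pulse. Yurtalan *et al.* [1] demonstrated this for the Walsh-Hadamard gate of a superconducting qutrit. They factored the gate into a diagonal unitary, realized by shifting drive phases, and the exponential of an off-diagonal generator. A numerical search gave five solutions, of which they used the shortest. Iliat *et al.* [2] examined this decomposition for other qutrit gates, and Yu *et al.* [3] demonstrated a 35 ns transmon gate with 99.5% fidelity. For larger $d$, there are single-step schemes based on circulant couplings [4,5] and numerically optimized pulses [6,7].

In this Letter, we extend the pulse of Ref. [1] to every dimension and determine how fast the gate can be. The target is

$$F_{jk}=\omega^{jk}/\sqrt d,\qquad \omega=e^{2\pi i/d},\qquad 0\le j,k<d.\tag{1}$$

A piecewise continuous rotating-frame Hamiltonian $H(t)$ *implements* the gate if it generates $DF$ for some diagonal unitary $D$. We set $\hbar=1$ and consider three costs:

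$$\mathcal A=\int\Big(\sum_{j\ne k}|H_{jk}|^2\Big)^{1/2}dt,\qquad \mathcal B=\int(E_{\max}-E_{\min})\,dt,\qquad \mathcal E=\int\Big(\frac{\operatorname{Tr}H}{d}-E_{\min}\Big)dt.\tag{2}$$

Here $E_{\max}$ and $E_{\min}$ are the extreme eigenvalues of $H(t)$. The minima $\mathcal A_d,\mathcal B_d,\mathcal E_d$ over all implementations fix the shortest gate time under a cap on total drive power, spectral width and mean energy, respectively.

Several lower bounds are known. Naseri *et al.* [8] found the least $\mathcal E$ needed to reach some unbiased basis for $d\le4$, and gave numerical evidence that $\mathcal E_3=4\pi/9$. The bounds of Farmanian and Karimipour [9] give $\mathcal A_d^2\ge d-1$, $\mathcal B_d\ge\pi-O(d^{-1/2})$ and $\mathcal E_d\ge\pi/2-O(d^{-1/2})$. Tensor powers of the qubit Hadamard gate reach the last two values, so unbiasedness alone cannot give more. Nelson and Barnes [10] found the exact spectral-width limit of a *fixed* unitary, which is $3\pi/2$ for $F$ when $d\ge5$. The remaining difficulty is the global minimization over the $d$ free phases.

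We first describe the pulse. Let $\tau=-e^{i\pi/d}$ and $\gamma=e^{i\pi(d-1)/12}$, and define

$$Z=CF,\qquad C=\operatorname{diag}(\gamma\tau^{j^2}).\tag{3}$$

This is Zauner's matrix from the theory of equiangular lines [11,12]. It satisfies $Z^3=1$, so its logarithm is a combination of $Z$ and $Z^\dagger$:

$$F=C^\dagger e^{-iG},\qquad G=\frac{2\pi i}{3\sqrt3}\,(Z-Z^\dagger).\tag{4}$$

The pulse is $H(t)=s(t)G$, with any envelope $s\ge0$ of unit area. The tone on the $j$-$k$ transition has Rabi frequency $2s|G_{jk}|$ and detuning $s(G_{jj}-G_{kk})$.

For $d=3$, all diagonal elements equal $-2\pi/9$, so the tones are resonant. The other elements are $G_{01}=G_{02}=(2\pi/9)e^{i\pi/3}\approx0.3491+0.6046i$ and $G_{12}=-2\pi/9\approx-0.6981$. These are the coefficients used in Ref. [1].

We next state the speed limits, which are proved in the Supplemental Material. The qutrit pulse minimizes all three costs:

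$$\mathcal A_3^2=\frac{8\pi^2}{27},\qquad \mathcal B_3=\frac{2\pi}3,\qquad \mathcal E_3=\frac{4\pi}9.\tag{5}$$

The last equality proves the numerical finding of Ref. [8]. In higher dimensions,

$$\mathcal A_d^2=\frac{4\pi^2}{9}\Big(\Big\lceil\frac{2d}3\Big\rceil-3\Big)+O(d^{-1/2}),\tag{6}$$

$$\mathcal B_d=\frac{4\pi}3\quad\text{for all }d\ge945,\tag{7}$$

$$\mathcal E_d=\frac{2\pi}{3}\Big(1-\frac1d\Big)\quad\text{for all sufficiently large }d.\tag{8}$$

The pulse (4) attains Eq. (7). It also attains Eq. (8), provided $Z$ is replaced by $e^{2\pi i/3}Z$ when $d\equiv1\pmod3$. Its area is $\mathcal A_d[1+1/d+O(d^{-3/2})]$. The minimum $\mathcal A_d$ itself is attained by a resonant pulse of the type used in Ref. [1].

Explicit bounds hold for every $d\ge3$. With $\kappa=1$ for odd $d$ and $\kappa=\sqrt2$ for even $d$,

$$\mathcal A_d^2\ge\frac{8\pi^2d}{27}-4.5\sqrt d,\qquad \cos\frac{\mathcal B_d}2\le-\frac12+\frac{1+\kappa}{2(\sqrt d-1)},\qquad \mathcal E_d\ge\frac{2\pi}3-\frac{3.1}{\sqrt d}.\tag{9}$$

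The reason for these limits is that no choice of $D$ can make either $\operatorname{Tr}(DF)$ or $\operatorname{Tr}(DF)^2$ larger than $O(\sqrt d)$. The cheapest eigenphase distribution with two vanishing moments is uniform on $\{0,\pm2\pi/3\}$, and $Z$ realizes it asymptotically. Exact results then follow from a rigidity property: if $(DF)^3$ is close to the identity, $DF$ is close to one of $3d$ explicit matrices of order three.

We now consider a cap $\Omega$ on each Rabi frequency $2|H_{jk}|$. In this case $\mathcal A\le\Omega T\sqrt{d(d-1)}/2$ for a gate of duration $T$. Since $|G_{jk}|\le4\pi/(3\sqrt{3d})$, the minimum time obeys

$$\frac{2\mathcal A_d}{\sqrt{d(d-1)}}\le\Omega T_{\min}\le\frac{8\pi}{3\sqrt{3d}}.\tag{10}$$

By Eq. (6), the ratio of the two sides tends to $\sqrt2$, and $T_{\min}$ decreases as $d^{-1/2}$. For $d=3$ the pulse meets the lower bound $\Omega T=4\pi/9$. At the Rabi frequency $2\pi\times7.2$ MHz of Ref. [1] this is 30.9 ns, compared with 35 ns for the shaped experimental pulse.

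The lower bounds hold for any coupling graph within the $d$ levels. Attaining them with Eq. (4) requires control of all pairs of levels, as in the single-excitation subspace of a fully connected circuit [13]. We do not model leakage, level shifts or decoherence, and we make no claim about experimental fidelity.

In conclusion, the numerically found qutrit pulse belongs to a closed-form family that is optimal for the qutrit and exactly or asymptotically optimal in high dimension. Spectral width and mean energy both show the Fourier gate to be asymptotically slower, by a factor $4/3$, than the fastest changes to an unbiased basis. The exact limits at intermediate $d$ and the constant in Eq. (10) remain open.

---

# Supplemental Material

Indices are taken modulo $d$. We use unnormalized $\ell^p$ norms and write $\langle x\rangle=d^{-1}\sum_jx_j$. Constants in $O(\cdot)$ are independent of $d$.

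## I. Reduction to a constant Hamiltonian

Let $H(t)$ generate $U$. We use the standard fact that $U=e^{-iK}$ for a Hermitian $K$ with

$$\|K\|_{\rm HS}\le\int\|H\|_{\rm HS}\,dt,\qquad \operatorname{Tr}K=\int\operatorname{Tr}H\,dt,\qquad \operatorname{spec}K\subset\Big[\int E_{\min}dt,\int E_{\max}dt\Big].\tag{S1}$$

For piecewise constant $H$, the evolution operator has piecewise analytic orthonormal eigenvectors $v_a$ and eigenvalues $e^{-i\theta_a}$ [14]. Choose $\theta_a$ continuous with $\theta_a(0)=0$. Then $\dot\theta_a=\langle v_a|H|v_a\rangle$, and $K=\sum_a\theta_a|v_a\rangle\langle v_a|$ at the final time satisfies Eq. (S1). General $H$ follows by approximation and passage to a convergent subsequence.

Constant Hamiltonians therefore suffice for $\mathcal B_d$ and $\mathcal E_d$. For $\mathcal A_d$, first remove the diagonal of $H$ by a change of frame. This preserves every $|H_{jk}|$ with $j\neq k$ and only changes $D$. Hence $\mathcal A\ge\mu$, where $\mu$ is the least $\|K\|_{\rm HS}$ with $e^{-iK}$ of the form $DF$.

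Apply this inequality to the constant pulse generated by a minimizing $K$. Its off-diagonal part has norm at least $\|K\|_{\rm HS}$, so its diagonal vanishes. Thus $\mathcal A_d=\mu$, and an optimal pulse is resonant.

## II. The first three powers of the gate

We have $\tau^2=\omega$, the sequence $\tau^{n^2}$ has period $d$, and the quadratic Gauss sum is $\sum_l\tau^{l^2}=\gamma^{-3}\sqrt d$. Write any $DF$ as

$$U=\operatorname{diag}(f)Z,\qquad |f_j|=1,\qquad f_j=\sum_n\hat f_n\omega^{nj},\qquad \sum_n|\hat f_n|^2=1.$$

The identity $j^2+2jl+l^2+2lk=(l+j+k)^2-k^2-2jk$ gives

$$(U^2)_{jk}=f_jZ_{kj}^*\,g_{j+k},\qquad g_s=\frac{\gamma^3}{\sqrt d}\sum_l\tau^{(l+s)^2}f_l=\sum_n\tau^{-n^2}\hat f_n\,\omega^{-ns}.\tag{S2}$$

Multiplying by $U_{kj}$ and summing over $k$ gives

$$(U^3)_{jj}=f_j\sum_n\tau^{-n^2}\hat f_n^{\,2}\,\omega^{-nj},\qquad \operatorname{Tr}U^3=d\sum_n\tau^{-n^2}\hat f_n^{\,3}.\tag{S3}$$

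The linear map $f\mapsto g$ preserves the $\ell^2$ norm, and $j\mapsto2j$ hits each residue at most $\kappa^2$ times. Hence

$$|\operatorname{Tr}U|\le\sqrt d,\qquad |\operatorname{Tr}U^2|\le\kappa\sqrt d.\tag{S4}$$

### A. Reference gates

A *reference gate* $U_0$ is one with $f_j=c\,\omega^{mj}$ and $c^3=\tau^{m^2}$. There are $3d$ of them, including $Z$. By Eq. (S3), the unitary $U_0^3$ has unit diagonal, so $U_0^3=1$.

Let $(n_0,n_+,n_-)$ be the multiplicities of the eigenvalues $(1,e^{2\pi i/3},e^{-2\pi i/3})$. For $Z$ they are known to be [11,12]

$$\big(\lfloor d/3\rfloor+1,\ \lfloor(d+1)/3\rfloor,\ \lfloor(d-1)/3\rfloor\big).\tag{S5}$$

In general $\operatorname{Tr}U_0=c\gamma d^{-1/2}\sum_j\tau^{3j^2}\omega^{mj}$. There are two cases.

- If $m\equiv3l\pmod d$ for some $l$, the trace equals $c\tau^{-3l^2}\operatorname{Tr}Z$, and the prefactor is a cube root of unity.
- Otherwise $3\mid d$ and $3\nmid m$. The shift $j\to j+d/3$ multiplies the summand by $e^{2\pi im/3}\ne1$, so the trace vanishes.

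The multiplicities are therefore all equal or a cyclic shift of Eq. (S5), and every shift occurs. Over all reference gates,

$$|\operatorname{Tr}U_0|\le\sqrt3,\qquad \max n_0=\lfloor d/3\rfloor+1,\qquad \max(n_0-n_+)=1.\tag{S6}$$

### B. Expansion about a reference gate

Write $U=\operatorname{diag}(1+\delta)U_0$, and put $u_j=(U_0)_{jj}$ and $\epsilon=\|\delta\|_2/\sqrt d$. Note that $|u_j|=d^{-1/2}$ and $|1+\delta_j|=1$. Equations (S2) and (S3) become

$$\begin{aligned}U_{jj}&=u_j(1+\delta_j),\\ (U^2)_{jj}&=u_j^*(1+\delta_j)(1+\sigma_j),&&\|\sigma\|_2\le\kappa\|\delta\|_2,\\ (U^3)_{jj}&=(1+\delta_j)(1+2\langle\delta\rangle+\rho_j),&&|\rho_j|\le\epsilon^2.\end{aligned}\tag{S7}$$

Here $u_j^*\sigma_j=(U_0\operatorname{diag}(\delta)U_0)_{jj}$ and $\rho_j=\sum_n\tau^{m^2-(m+n)^2}\hat\delta_n^2\omega^{-nj}$.

Define $W=U^2-U^\dagger$, $w_j=W_{jj}$ and $r_j=(U^3)_{jj}-1$. Then $|w_j|\le(2|\delta_j|+|\sigma_j|)/\sqrt d$, and

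$$\|w\|_2\le\frac{2+\kappa}{\sqrt d}\|\delta\|_2,\qquad (1+\delta_j^*)\,r_j=2\langle\delta\rangle-\delta_j^*+\rho_j.\tag{S8}$$

Cyclicity of the trace gives $\sum_ju_j^*\sigma_j=\sum_ju_j^*\delta_j$. Together with $\|\delta\|_2^2\le2\|\delta\|_1$, this yields

$$|\operatorname{Tr}U^k-\operatorname{Tr}U_0^k|\le(2+2\kappa)\,\|\delta\|_1/\sqrt d\qquad(k=1,2).\tag{S9}$$

## III. Rigidity of the reference gates

For every $U=DF$ there is a reference gate for which

$$\|\delta\|_2^2\le2\,(d-\operatorname{Re}\operatorname{Tr}U^3),\qquad \|\delta\|_2\le3\|r\|_2.\tag{S10}$$

The proof of the first inequality adapts the Fourier analysis of linearity testing [15]. For each $n$, choose a cube root $c_n$ of $\tau^{n^2}$ such that $a_n=c_n^*\hat f_n$ has argument in $[-\pi/3,\pi/3]$. On this interval $\cos3\alpha\le\cos\alpha$, so Eq. (S3) gives

$$\frac1d\operatorname{Re}\operatorname{Tr}U^3=\sum_n\operatorname{Re}a_n^3\le\sum_n|a_n|^2\operatorname{Re}a_n\le\max_n\operatorname{Re}a_n.$$

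Take $m$ to be a maximizing index and $c=c_m$. Then $\epsilon^2=2-2\operatorname{Re}a_m$, which proves the first inequality.

Now put $R=\|r\|_2/\sqrt d$. The first inequality implies $R\ge|\langle r\rangle|\ge\epsilon^2/2$. Since $|z^*-2z|\ge|z|$ for all complex $z$,

$$\|\delta^*-2\langle\delta\rangle\|_2^2=\|\delta\|_2^2-d|\langle\delta\rangle|^2+d|\langle\delta\rangle^*-2\langle\delta\rangle|^2\ge\|\delta\|_2^2.$$

Equation (S8) then gives $R\ge\epsilon-\epsilon^2$. Adding $2R\ge\epsilon^2$ gives $3R\ge\epsilon$, which is the second inequality.

We will use the following consequence. Suppose a function of the eigenphase satisfies

$$\chi(\theta)\ge P(\theta)+b(1-\cos3\theta),\qquad b>0,$$

where $P$ is a fixed real trigonometric polynomial of degree two with mean $P_0$. Equations (S6), (S9) and (S10) give

$$\operatorname{Tr}\chi(U)\ge dP_0-O(1)-O(\|\delta\|_2)+\tfrac b2\|\delta\|_2^2.$$

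Therefore

$$\operatorname{Tr}\chi(U)\le dP_0\quad\Longrightarrow\quad\|\delta\|_2=O(1).\tag{S11}$$

Trigonometric minorants of degree one underlie the bounds of Refs. [9,16]. The higher-degree minorants below extend that method.

## IV. Limit set by the spectral width

Suppose that all eigenvalues $e^{i\theta}$ of $U=DF$ have $|\theta|\le2\pi/3$. The operator $N=-(W+W^\dagger)$ has eigenvalues $2(1-\cos\theta)(1+2\cos\theta)\ge0$. Direct multiplication shows that

$$U^3-1=W-UN.$$

Since $N$ is a nonnegative function of $U$, the spectral theorem gives $|(UN)_{jj}|\le N_{jj}\le2|w_j|$. Hence $|r_j|\le3|w_j|$. With Eqs. (S8) and (S10),

$$\|\delta\|_2\le9\|w\|_2\le\frac{9(2+\kappa)}{\sqrt d}\,\|\delta\|_2.\tag{S12}$$

For $d\ge945>81(2+\sqrt2)^2$, this forces $\delta=0$. Thus $U$ is a reference gate and $U^3=1$.

If some $DF$ had its spectrum in an arc shorter than $4\pi/3$, the hypothesis would hold for $e^{i\alpha}DF$ on a whole interval of $\alpha$. These matrices cannot all have cube equal to the identity. Hence $\mathcal B_d\ge4\pi/3$. The spectrum of $G$ lies in $\{0,\pm2\pi/3\}$, so Eq. (7) follows.

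For general $d$, center the spectrum in $|\theta|\le\alpha=\mathcal B_d/2$ and put $t_k=\operatorname{Re}\operatorname{Tr}U^k/d$. Averaging $(\cos\theta-\cos\alpha)(1-\cos\theta)\ge0$ over the eigenvalues gives

$$\cos\alpha\le-\frac12+\frac{t_1-t_2}{2(1-t_1)}.$$

Equation (S4) now yields the second bound in Eq. (9).

## V. Limit set by the drive power

In this section the eigenvalues are $e^{i\theta}$ with $|\theta|\le\pi$. By Sec. I, $\mathcal A_d^2$ is the minimum of $\sum_a\theta_a^2$ over $U=DF$.

### A. A bound for every dimension

With $y=2-2\cos\theta$, the classical series for the squared arcsine reads

$$\theta^2=\sum_{n\ge1}\frac{2y^n}{n^2\binom{2n}n}=y+\frac{y^2}{12}+\frac{y^3}{90}+\cdots.\tag{S13}$$

Let $P$ be its quadratic Hermite interpolant in $y$ at the nodes $0,3,3$. For each power $y^n$ with $n\ge3$, the remainder is $y(y-3)^2$ times a polynomial with nonnegative coefficients. Since $y(y-3)^2=2-2\cos3\theta$,

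$$\theta^2\ge P(\theta)+\frac{1-\cos3\theta}{45},\qquad P=\frac{8\pi^2}{27}-p_1\cos\theta+p_2\cos2\theta.\tag{S14}$$

The coefficients are $p_2=8\pi/(9\sqrt3)-8\pi^2/81<0.638$ and $p_1=8\pi^2/27+p_2<3.562$. Summing over eigenvalues and using Eq. (S4) proves the first bound in Eq. (9).

The gate $Z$ has $\sum_a\theta_a^2<8\pi^2d/27$. By Eq. (S11), a minimizer therefore has the form

$$U=e^{i\operatorname{diag}\phi}\,U_0,\qquad |\phi_j|\le\pi,\qquad \|\phi\|_2=O(1).\tag{S15}$$

### B. The constant term

Write $U_0=e^{i\Theta}$ with $\Theta=2\pi(U_0-U_0^\dagger)/(3\sqrt3\,i)$. Then $\Theta_{jj}=(4\pi/3\sqrt3)\operatorname{Im}u_j=O(d^{-1/2})$ and $\operatorname{Tr}\Theta=O(1)$.

Expanding the squared modulus gives $|\sum_j\omega^{3j^2+2mj}|^2\le6d$, because $6h\equiv0$ has at most six solutions. Thus $\sum_ju_j^2=O(d^{-1/2})$, and

$$\operatorname{Tr}\Theta^2=\frac{4\pi^2}9(d-n_0),\qquad \sum_j\Theta_{jj}^2=\frac{8\pi^2}{27}+O(d^{-1/2}).\tag{S16}$$

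Fix a smooth $2\pi$-periodic function $\psi$ with $\theta^2-\frac12\le\psi\le\theta^2$ on $[-\pi,\pi]$ and $\psi=\theta^2$ for $|\theta|\le5\pi/6$. We expand $\operatorname{Tr}\psi(U)$ for any $U$ satisfying Eq. (S15).

For real $\beta$, interpolate $\psi'$ and its derivative at the three points $(\beta+2\pi k)/3$ by

$$Q_\beta(\theta)=q_0(\beta)+\operatorname{Re}\big[q_1(\beta)e^{i\theta}+q_2(\beta)e^{2i\theta}\big]+q_3(\beta)\sin(3\theta-\beta),$$

with $q_0,q_3$ real. A trigonometric polynomial of degree at most three with double zeros at these points is a multiple of $1-\cos(3\theta-\beta)$. No nonzero multiple has the form of $Q_\beta$. The six interpolation conditions therefore have a unique solution, which is smooth in $\beta$. Uniformly for $|\beta|\le\pi$,

$$|\psi'(\theta)-Q_\beta(\theta)|=O\big(1-\cos(3\theta-\beta)\big).$$

Averaging values and derivatives over the three points gives $q_0(\beta)=\frac13\sum_k\psi'((\beta+2\pi k)/3)$ and $q_3(0)=2/3$.

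Let $U_t=e^{it\operatorname{diag}\phi}U_0$ for $0\le t\le1$. Here $\epsilon^2=O(1/d)$, so Eq. (S7) gives

$$e^{-it\phi_j}(U_t^3)_{jj}=1+2it\langle\phi\rangle+O(1/d).$$

Evaluate the interpolation with $\beta=t\phi_j$ in the state $|j\rangle$. The remainder has expectation $O(1/d)$, and $\sin(3\theta-\beta)$ has expectation $2t\langle\phi\rangle+O(1/d)$.

Next replace $q_1,q_2,q_3$ by their values at $\beta=0$, and replace $(U_t)_{jj}$ and $(U_t^2)_{jj}$ by $u_j$ and $u_j^*$. By Eq. (S7) and $\langle\phi\rangle=O(d^{-1/2})$, the error is $O((|\phi_j|+|\sigma_j|)/\sqrt d)$. At $t=0$ the interpolation is exact on the spectrum, so $\operatorname{Re}[q_1(0)u_j+q_2(0)u_j^*]=2\Theta_{jj}$. We obtain

$$\psi'(U_t)_{jj}=q_0(t\phi_j)+2\Theta_{jj}+\tfrac43t\langle\phi\rangle+e_j,\qquad \|e\|_2=O(d^{-1/2}).$$

Integrating $\frac d{dt}\operatorname{Tr}\psi(U_t)=\sum_j\phi_j\,\psi'(U_t)_{jj}$ gives

$$\operatorname{Tr}\psi(U)=\operatorname{Tr}\Theta^2+\sum_j\big[h(\phi_j)+2\phi_j\Theta_{jj}\big]+\tfrac23d\langle\phi\rangle^2+O(d^{-1/2}),\tag{S17}$$

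where

$$h(x)=\sum_{k=-1}^1\psi\Big(\frac{x+2\pi k}3\Big)-\frac{8\pi^2}9.$$

For $|x|\le\pi/2$ we have $h(x)=x^2/3$. For $\pi/2\le|x|\le\pi$, at most one of the three points lies outside $[-5\pi/6,5\pi/6]$, so $h(x)\ge\pi^2/12-1/2>0$. For large $d$, each bracket in Eq. (S17) is therefore at least $-3\Theta_{jj}^2$. Since $\psi\le\theta^2$, Eqs. (S6) and (S16) give the lower bound in Eq. (6).

For the upper bound, take $U_0=Z$ and $\phi_j=-3\Theta_{jj}$. Then $\langle\phi\rangle=O(1/d)$ and each bracket equals $-3\Theta_{jj}^2$. The eigenphases move by $O(d^{-1/2})$, so $\psi=\theta^2$ on the spectrum. This proves Eq. (6).

Finally, $G=-\Theta$ for $U_0=Z$. The squared area of the pulse (4) is thus

$$\operatorname{Tr}\Theta^2-\sum_j\Theta_{jj}^2=\mathcal A_d^2+\frac{16\pi^2}{27}+O(d^{-1/2}),$$

which gives the relative excess $1/d+O(d^{-3/2})$.

## VI. Limit set by the mean energy

In this section the eigenvalues are $e^{-i\theta}$ with $0\le\theta<2\pi$. Shifting the ground energy to zero shows that $d\,\mathcal E_d$ is the minimum of $S(U)=\sum_a\theta_a$ over $U=DF$.

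A reference gate has $S=(2\pi/3)(d+n_+-n_0)$. By Eq. (S6), the least such value is $(2\pi/3)(d-1)$. By Eq. (S5), the pulse specified after Eq. (8) has exactly this value of $d\,\mathcal E$.

### A. A bound for every dimension

With $x=\theta-\pi$, define

$$P(\theta)=\pi+b_1\sin x+b_2\sin2x-\frac\pi9(2\cos x-1)^2,$$

where $b_1=\frac23+\frac{4\pi}{9\sqrt3}$ and $b_2=-\frac23+\frac{2\pi}{9\sqrt3}$. The gap $\Gamma=\theta-P$ vanishes at $0$, $2\pi/3$ and $4\pi/3$, and $\Gamma'$ vanishes at the last two points.

Rolle's theorem gives two more zeros of $\Gamma'$ in $(0,4\pi/3)$. As $\Gamma'$ has degree two, these four zeros are simple and it has no others in a period. Since $\Gamma(2\pi)=2\pi$, the gap is positive away from the three nodes. It has a simple zero at $0$ and exactly double zeros at the other two nodes.

The mean of $P$ is $2\pi/3$, and its two harmonics have amplitudes below $2.03$ and $0.75$. Equation (S4) proves the third bound in Eq. (9).

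### B. The exact value

The orders of the zeros imply $\Gamma\ge b(1-\cos3\theta)$ for some $b>0$. By Eq. (S11), a minimizer has $\|\delta\|_2=O(1)$.

The function $e^{-3i\theta}-1+2i\operatorname{Im}(e^{-2i\theta}-e^{i\theta})$ vanishes at $0$ and has double zeros at $2\pi/3$ and $4\pi/3$. Its modulus is therefore $O(\Gamma)$. Taking the expectation in $|j\rangle$ gives

$$|r_j|\le2|w_j|+O\big(\Gamma(U)_{jj}\big).\tag{S18}$$

Averaging the second relation in Eq. (S8) gives $|\langle\delta\rangle|\le\langle|r|\rangle+\epsilon^2$. Substituting this back gives $|\delta_j|\le|r_j|+2\langle|r|\rangle+3\epsilon^2$.

We now use the $\ell^{4/3}$ norm. Hölder's inequality gives $\|w\|_{4/3}\le d^{1/4}\|w\|_2$, and also $\|\delta\|_2\le\|\delta\|_{4/3}$. With Eqs. (S8) and (S18),

$$\|\delta\|_{4/3}\le3\|r\|_{4/3}+3d^{-1/4}\|\delta\|_2^2\le O\big(\operatorname{Tr}\Gamma(U)\big)+O(d^{-1/4})\|\delta\|_{4/3}.$$

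For large $d$, it follows that $\operatorname{Tr}\Gamma(U)\ge b'\|\delta\|_{4/3}$ with a constant $b'>0$.

Finally, $\Gamma(U_0)=0$ and $\|\delta\|_1\le d^{1/4}\|\delta\|_{4/3}$. Equation (S9) gives

$$S(U)-S(U_0)=\operatorname{Tr}\Gamma(U)+\operatorname{Tr}P(U)-\operatorname{Tr}P(U_0)\ge\big[b'-O(d^{-1/4})\big]\|\delta\|_{4/3}.$$

For large $d$ the minimizer is therefore a reference gate, which proves Eq. (8).

## VII. Optimality of the qutrit pulse

Subtracting the trace from $K$ increases no cost. We may thus take $U=e^{-iK}$ with eigenvalues $e^{ix_a}$, where $-x_a$ are the eigenvalues of $K$ and $\sum_ax_a=0$.

For $d=3$ we have $Z_{jj}=e^{i\pi/6}/\sqrt3$ and $\det Z=e^{2\pi i/3}$. The condition $\det U=1$ means that $f_j=e^{-2\pi i/9}z_j$ with $|z_j|=1$ and $z_0z_1z_2=1$. For such numbers,

$$0\le|1+z_0+z_1^*|^2=3+2\operatorname{Re}(z_0+z_1+z_2).$$

The same inequality holds after multiplying all $z_j$ by a cube root of unity. Hence $\sum_jz_j$ lies in the triangle with vertices $3e^{2\pi ik/3}$, and $\operatorname{Tr}U$ lies in the triangle with vertices $\sqrt3\,e^{i(2\pi k/3-\pi/18)}$. Evaluating two linear functions at these vertices gives

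$$\sum_a\cos\Big(x_a-\frac\pi9\Big)\le\frac32,\qquad \sum_a\cos\Big(x_a-\frac{5\pi}{18}\Big)\le\frac{\sqrt3}2.\tag{S19}$$

By Eq. (S13), $\arccos^2$ is convex. Its tangent at $1/2$ gives, for all real $s$,

$$s^2\ge\frac{\pi^2}9-\frac{4\pi}{3\sqrt3}\Big(\cos s-\frac12\Big).$$

Sum this over $s=x_a-\pi/9$ and use the first inequality in Eq. (S19). The result is $\sum_ax_a^2\ge\pi^2/3-\pi^2/27=8\pi^2/27$.

Next, $\sum_ax_a=0$ implies the identity

$$\sum_a\cos\Big(x_a-\frac{5\pi}{18}\Big)-\frac{\sqrt3}2=4\prod_a\cos\Big(\frac{x_a}2+\frac{5\pi}{18}\Big).$$

If $\max_ax_a<4\pi/9$, then every $x_a$ exceeds $-8\pi/9$ and the product is positive. This contradicts Eq. (S19). Therefore $\mathcal E=\max_ax_a\ge4\pi/9$. Since $\min_ax_a\le-\frac12\max_ax_a$, we also have $\mathcal B\ge2\pi/3$.

The traceless part of $G$ has $x=(4\pi/9,-2\pi/9,-2\pi/9)$ and meets all three bounds. This proves Eq. (5).
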